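\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dH}{\,d{\mathcal H}^{n-1}}
\newcommand{\one}{\mathbf{1}}

\title{Polynomial partitioning and maximally nondegenerate Radon-like transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gressman showed that a Newton-type condition on a trilinear curvature form decides whether a Radon-like transform, of any dimension and codimension, has the widest range of local $L^p \to L^q$ estimates that quadratic scaling allows. For polynomial graphs he also obtained the endpoint estimate. This paper contains a short proof of the full theorem from classical tools. It does not use the Radon--Brascamp--Lieb testing criterion, the visibility lemma, geometric differential inequalities or Nash functions. Their place is taken by one polynomial partition, the Loomis--Whitney inequality and two applications of B\'ezout's theorem.
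\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting and main theorem}

Averaging over a curved family of submanifolds improves integrability. For hypersurfaces, the sharp estimates originate with Strichartz \cite{strichartz} and Littman \cite{littman}, and the relevant hypothesis is the rotational curvature condition of Phong and Stein \cite{ps}. In higher codimension that condition is stronger than necessary, and optimal estimates were long confined to special families such as those of Ricci \cite{ricci} and Oberlin \cite{oberlin}. Gressman \cite{G23} found the condition which is necessary and sufficient in all dimensions. He later gave a second treatment of the algebraic case, with the condition expressed as semistability \cite{G24}.

Both treatments rest on two substantial pieces of machinery. One is the testing criterion of \cite{G22}, which in turn depends on Guth's visibility lemma \cite{guth10}. The other is a system of differential inequalities for Nash functions, developed from \cite{G19}. The purpose of this paper is to prove the main theorem of \cite{G23} directly, with neither of them.

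Fix positive integers $d_1$ and $k<n$, and put $d := n-k$ and $n_1 := d_1+k$. Let $U \subset \R^n \times \R^{d_1}$ be open, let $\phi : U \to \R^k$ be smooth, and write $\gamma_t(x) := (t,\phi(x,t))$. The operator to be studied is
\begin{equation}
Tf(x) := \int_{\R^{d_1}} f(\gamma_t(x))\, \eta(x,\gamma_t(x))\, dt. \label{theop}
\end{equation}
Here $\eta$ is continuous, and $\eta(x,\gamma_t(x))$ is supported in a compact subset of $U$ on which the $k \times n$ matrix $D_x\phi$ has rank $k$. The critical exponents are
\begin{equation}
p_b := 1 + \frac{kd}{n d_1}, \qquad q_b := 1 + \frac{n_1 d}{k d_1} = \frac{n}{k}\, p_b. \label{exponents}
\end{equation}

At a point where $D_x \phi$ has rank $k$, let $Z$ be an $n \times d$ matrix whose columns are an orthonormal basis of $\ker D_x\phi$. With $\partial_u := u \cdot \nabla_t$, set
\begin{equation}
\Theta(u) := (\partial_u D_x \phi) Z, \qquad Q(u,v,w) := v^T \Theta(u) w \label{qdef}
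\end{equation}
for $u \in \R^{d_1}$, $v \in \R^k$ and $w \in \R^d$. Any trilinear form $Q$ on these spaces determines a $k \times d$ matrix $\Theta(u)$ in this way. Given square matrices $A_1,A_2,A_3$, let $Q[A_1,A_2,A_3]$ be the form $Q(A_1u,A_2v,A_3w)$.

The Newton diagram $\mathcal N(Q) \subset \R^{d_1} \times \R^k \times \R^d$ is the convex hull of the origin and the points $(\alpha,\one_I,\one_J)$ of the following kind: $I \subset \{1,\ldots,k\}$ and $J \subset \{1,\ldots,d\}$ are nonempty sets of equal size, $\one_I$ and $\one_J$ are their indicator vectors, and the monomial $u^\alpha$ has a nonzero coefficient in the minor $\det \Theta(u)_{I,J}$. (Repeated rows and columns are allowed in \cite{G23}, but they give only zero minors.) Let $\one$ denote a vector of ones and put
\begin{equation}
o := \Big( \frac{dk}{d_1 n} \one, \ \frac{d}{n} \one, \ \frac{k}{n} \one \Big) \in \R^{d_1} \times \R^k \times \R^d. \label{opoint}
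\end{equation}
The form $Q$ is \emph{nondegenerate} if $o \in \mathcal N(Q[O_1,O_2,O_3])$ for all orthogonal $O_1,O_2,O_3$, and \emph{degenerate} otherwise.

\begin{theorem}[Gressman \cite{G23}] \label{main}
Let $D_x\phi$ have rank $k$ at $(x_*,t_*) \in U$, let $Q$ be the form \eqref{qdef} at that point, and let $y_* := \gamma_{t_*}(x_*)$. Denote by $\Delta$ the closed triangle with vertices $(0,0)$, $(1,1)$ and $(1/p_b,1/q_b)$.
\begin{enumerate}
\item Suppose $Q$ is nondegenerate and $\phi$ is a polynomial. For some compactly supported $\eta$ with $\eta(x_*,y_*) \neq 0$, the operator $T$ is bounded from $L^p(\R^{n_1})$ to $L^q(\R^n)$ whenever $(1/p,1/q) \in \Delta$. In particular it is bounded from $L^{p_b}$ to $L^{q_b}$.
\item Suppose $Q$ is nondegenerate and $\phi$ is smooth. For some compactly supported $\eta$ with $\eta(x_*,y_*) \neq 0$, the operator $T$ is bounded from $L^p$ to $L^q$ whenever $(1/p,1/q)$ is interior to $\Delta$, and also whenever $1 \leq p = q \leq \infty$.
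\item Suppose $Q$ is degenerate. There is a neighborhood of $(1/p_b,1/q_b)$, depending only on $Q$, at no point $(1/p,1/q)$ of which is $T$ bounded from $L^p$ to $L^q$ if $\eta(x_*,y_*) \neq 0$.
\end{enumerate}
\end{theorem}

As in \cite{G23}, nothing is asserted at the endpoint when $\phi$ is only smooth.

\subsection{Method and outline}

The endpoint estimate follows from H\"older's inequality once one has a weight on the incidence relation which can be integrated in $x$, and a negative power of which can be integrated in $t$. This scheme comes from \cite{G22}. The simplification lies in the proofs of the two integral bounds.

The bound in $x$ is Theorem \ref{ellipsoids} in Section \ref{partsec}. It is a form of \cite[Lemma 1]{G22}, which is deduced there from the visibility lemma. The proofs of the visibility lemma by Guth \cite{guth10} and by Carbery and Valdimarsson \cite{cv} must find a hypersurface that is large relative to ellipsoids which themselves depend on the hypersurface. The observation made here is that a Guth--Katz partition \cite{gk} avoids this circularity. Its cells have small volume, and volume is the same in all unimodular coordinates. One may therefore choose the hypersurface first and the ellipsoids afterwards, and then apply the Loomis--Whitney inequality to each cell. This derivation appears to be new. The device of intersecting a variety with several translates of the hypersurface is due to Zhang \cite{zhang}; see also Zorin-Kranich \cite{zk}.

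The bound in $t$ is Lemma \ref{testing} in Section \ref{suffsec}. Its integrand is dominated pointwise by the Jacobian of a map into a Grassmannian, so B\'ezout's theorem applies at once. No derivative of $\phi$ beyond the second is involved. For hypersurfaces, Rose \cite{rose} has recently estimated testing integrals in a related way, through the area swept out on the sphere by a normalized gradient. The algebraic input, in Section \ref{algsec}, is that nondegeneracy implies semistability locally uniformly. The role of semistability and its openness are known from \cite{G24}, and the short proof given here is of the familiar Hilbert--Mumford type.

Section \ref{necsec} proves necessity. As in \cite{G23} the proof is a Knapp example, but it is built from boxes and applied directly to $T$, with no model operator. Section \ref{smoothsec} treats smooth $\phi$ by the strategy of \cite{G23}, which is to approximate $\phi$ by polynomials at each frequency (compare \cite{bg}). Local Taylor polynomials of fixed degree replace Jackson's theorem, so the dependence of constants on the degree is irrelevant. H\"ormander's $L^2$ estimate replaces the smoothing theorem of Christ, Nagel, Stein and Wainger \cite{cnsw}.

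\section{Notation and classical results}
\subsection{Conventions}

The symbol $|\cdot|$ denotes Lebesgue measure for sets, and the Euclidean norm of the array of coefficients for vectors, matrices and trilinear forms. Standard basis vectors are written $e_i$, and coordinates of points carry upper indices. The notation $A \lesssim B$ means $A \leq CB$, where $C$ may depend on the dimensions and on any parameters shown as subscripts. In Sections \ref{necsec} and \ref{smoothsec} it may also depend on $\phi$ and $\eta$. Two-sided bounds are written $A \approx B$.

\subsection{Results used without proof} \label{toolsec}

Besides Riesz--Thorin interpolation, the following standard facts are needed.

\medskip \noindent \emph{Polynomial partitioning} (\cite{gk}; for densities, \cite[Section 1]{guth16}). If $g$ is a probability density on $\R^n$ and $N \geq 1$ is an integer, there is a nonzero polynomial $P_0$ of degree at most $N$ such that $\int_\Omega g \lesssim N^{-n}$ for each connected component $\Omega$ of $\{P_0 \neq 0\}$.

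This is the ham sandwich theorem of Stone and Tukey \cite{st}, iterated. A polynomial of degree $O(2^{j/n})$ can bisect the mass of $2^j$ given sets, so the signs of $s$ successive polynomials, of total degree $O(2^{s/n})$, cut out $2^s$ sets of equal mass.

\medskip \noindent \emph{B\'ezout's theorem} \cite[Section 11.5]{bcr}. Polynomials on $\R^s$ of degrees at most $m_1,\ldots,m_s$ have at most $m_1 \cdots m_s$ common zeros at which their Jacobian determinant is nonzero.

\medskip \noindent \emph{The area formula} \cite[Section 3.2]{federer}. Let $\Phi$ be a smooth map from an $s$-dimensional submanifold of Euclidean space to $\R^s$, with absolute Jacobian $J\Phi$. For Borel sets $E$ and Borel functions $F \geq 0$,
\[ \int_E (F \circ \Phi)\, J\Phi \, d\mathcal H^s = \int_{\R^s} F(y) \, \# \{ z \in E : \Phi(z) = y, \ J\Phi(z) \neq 0\} \, dy. \]

\medskip \noindent \emph{John's theorem} \cite{john}. For each norm $\sigma$ on $\R^n$ there is an invertible matrix $\Lambda$ such that $|v| \leq \sigma(\Lambda v) \leq \sqrt n\, |v|$ for all $v$.

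\medskip \noindent \emph{The Loomis--Whitney inequality} \cite{lw}. The measure of an open set in $\R^n$, raised to the power $n-1$, is at most the product of the measures of its $n$ projections onto the coordinate hyperplanes.

\medskip \noindent \emph{H\"ormander's estimate} (\cite{hormander}; see also \cite[Chapter IX]{stein}). Let $\Psi(x,z)$ be smooth and real, let $a \in C_c^\infty$, and suppose that the mixed Hessian $D_xD_z\Psi$ has rank at least $s$ on the support of $a$. For $\lambda \geq 1$, the integral operator with kernel $e^{i\lambda\Psi(x,z)}a(x,z)$ has $L^2 \to L^2$ norm $O(\lambda^{-s/2})$.

The usual statement has $x,z \in \R^s$. The version above follows by using a partition of unity and freezing the variables that do not occur in a nonvanishing $s \times s$ minor.

\section{Linear and multilinear algebra} \label{algsec}
\subsection{Volumes of matrices}

For a matrix $M$ with $n$ columns and at most $n$ rows, let
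\[ \vol(M) := \sqrt{\det (MM^T)} \]
be the volume of the parallelepiped spanned by the rows. By the Cauchy--Binet formula, $\vol(M)^2$ is the sum of the squares of the maximal minors. Since volume is base times height, every $\xi \in \R^n$ satisfies
\begin{equation}
\vol \begin{pmatrix} M \\ \xi^T \end{pmatrix} \geq \vol(M)\, |\xi \cdot v| \quad \text{if } Mv = 0 \text{ and } |v| = 1. \label{height}
\end{equation}
If $M$ is $k \times n$ of rank $k$, the columns of $W$ are an orthonormal basis of $\ker M$, and $\Xi$ is $d \times n$, then
\begin{equation}
\left| \det \begin{pmatrix} M \\ \Xi \end{pmatrix} \right| = \vol(M) \, |\det (\Xi W)|. \label{block}
\end{equation}
To see this, multiply on the right by an orthogonal matrix whose last $d$ columns form $W$. The product is block triangular.

\subsection{A quantitative form of nondegeneracy}

Call a trilinear form $Q$ \emph{$\kappa$-semistable} if
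\begin{equation}
|Q[A_1,A_2,A_3]| \geq \kappa \, |\det A_1|^{1/d_1} |\det A_2|^{1/k} |\det A_3|^{1/d} \label{semistable}
\end{equation}
for all invertible $A_1,A_2,A_3$. This property is unaffected by orthogonal changes of basis.

\begin{lemma} \label{sslemma}
If $Q$ is nondegenerate, then for some $\kappa>0$ all forms in a neighborhood of $Q$ are $\kappa$-semistable.
\end{lemma}
\begin{proof}
Suppose not. By homogeneity, there are forms $Q^N \to Q$ and matrices $A_1^N,A_2^N,A_3^N$ of determinant $\pm 1$ with $|Q^N[A^N_1,A^N_2,A^N_3]| \to 0$. Multiplying these matrices on the right by orthogonal ones does not change the norm. By the singular value decomposition, we may thus assume that
\[ A_1^N = O_1^N \operatorname{diag}(e^{a_i^N}), \quad A_2^N = O_2^N \operatorname{diag}(e^{b_j^N}), \quad A_3^N = O_3^N \operatorname{diag}(e^{c_l^N}), \]
where the $O^N_i$ are orthogonal and each of the vectors $a^N,b^N,c^N$ has entries summing to zero. Along a subsequence, $Q^N[O_1^N,O_2^N,O_3^N]$ converges to $Q' := Q[O_1,O_2,O_3]$ for some orthogonal $O_1,O_2,O_3$. Whenever $Q'(e_i,e_j,e_l) \neq 0$, it follows that $a_i^N + b_j^N + c_l^N \to -\infty$. Fix $N$ so large that all of these sums are negative, and let $\ell$ be the inner product with $(a^N,b^N,c^N)$.

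Expanding the minors shows that each nonzero point in the set generating $\mathcal N(Q')$ is a sum of vectors $(e_i,e_j,e_l)$ with $Q'(e_i,e_j,e_l) \neq 0$. Hence $\ell<0$ on $\mathcal N(Q') \setminus \{0\}$. But $o \neq 0$ and $\ell(o) = 0$, so $o \notin \mathcal N(Q')$, contrary to nondegeneracy.
\end{proof}

Say that $(x,t)$ is \emph{$\kappa$-good} for $\phi$ if $\vol(D_x\phi(x,t)) \geq \kappa$ and the form \eqref{qdef} at $(x,t)$ is $\kappa$-semistable. The choice of $Z$ does not matter.

\begin{corollary} \label{good}
Suppose the form $Q$ in Theorem \ref{main} is nondegenerate. There are $\kappa,\epsilon_0>0$ and a closed ball $\mathcal B \subset U$ centered at $(x_*,t_*)$ with the following property. A point of $\mathcal B$ is $\kappa$-good for every map whose first and second partial derivatives at that point are within $\epsilon_0$ of those of $\phi$.
\end{corollary}
\begin{proof}
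The basis $Z$ can be chosen to vary continuously with the matrix $D_x\phi$ near $D_x\phi(x_*,t_*)$: project the original basis onto the new kernel and apply the Gram--Schmidt process. The form \eqref{qdef} is then a continuous function of the first and second derivatives, and Lemma \ref{sslemma} applies.
\end{proof}

\section{Geometric inequalities from polynomial partitioning} \label{partsec}

This section does not involve curvature. Given a probability density, it produces unimodular coordinates at each point in which the fibers of all polynomial maps have controlled size.

\begin{theorem} \label{ellipsoids}
Let $\mathcal R$ be a finite family of closed cubes from a grid of side $\rho$ in $\R^n$. Let $g = \sum_{R \in \mathcal R} g_R \chi_R$, where $g_R>0$ and $\int g = 1$. There are $n \times n$ matrices $\omega_R$ with $|\det \omega_R| = 1$ such that
\begin{equation}
\sum_{R \in \mathcal R} g_R^{d/n} \int_R F(\psi(x)) \vol \big( D_x\psi(x)\, \omega_R \big) \, dx \lesssim m^k \int_{\R^k} F \label{fiberbound}
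\end{equation}
for all $m \geq 1$, all polynomial maps $\psi : \R^n \to \R^k$ of degree at most $m$, and all Borel functions $F \geq 0$.
\end{theorem}

\subsection{Construction of the matrices}

Let $N$ be at least the number of hyperplanes that contain a face of a cube in $\mathcal R$. Take a partitioning polynomial for $g$ of degree at most $N$, multiply it by the equations of these hyperplanes, and delete repeated factors. The result is a squarefree polynomial $P$ of degree at most $2N$. Call the components of $\{P \neq 0\}$ cells. Up to a null set, each $R \in \mathcal R$ is the union of the cells it contains, and
\begin{equation}
|\Omega| \lesssim N^{-n} g_R^{-1} \quad \text{for each cell } \Omega \subset R. \label{smallcells}
\end{equation}

Let $S := \{P = 0,\ \nabla P \neq 0\}$, a smooth hypersurface with unit normal $\nu := \nabla P/|\nabla P|$. As $P$ is squarefree, the rest of its zero set has dimension at most $n-2$, and so is missed by almost every line in any given direction. Put $S_R := S \cap R$ and
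\[ \sigma_R(v) := \int_{S_R} |\nu(z) \cdot v| \dH(z). \]
This is finite by the area formula, because a line crosses $S$ transversally at most $2N$ times. It is a norm, because $S_R$ contains almost all of $\partial R$. John's theorem gives $\lambda_R>0$ and a matrix $\omega_R$ with $|\det \omega_R| = 1$ such that
\begin{equation}
\lambda_R |v| \leq \sigma_R(\omega_R v) \leq \sqrt n \, \lambda_R |v| \quad \text{for all } v \in \R^n. \label{johnpos}
\end{equation}

\begin{lemma} \label{lwlemma}
For every $R \in \mathcal R$, one has $\lambda_R \gtrsim N \rho^n g_R^{1/n}$.
\end{lemma}
\begin{proof}
Let $\pi_i(x) \in \R^{n-1}$ be obtained by deleting the $i$-th coordinate of $\omega_R^{-1}x$. The fibers of $\pi_i$ are the lines in direction $\omega_R e_i$. Since $|\det \omega_R| = 1$, the Jacobian of $\pi_i$ restricted to $S$ is $|\nu \cdot \omega_R e_i|$.

If such a line meets a cell $\Omega \subset R$, it leaves $\Omega$ for the last time at a zero of $P$ in $R$, and different cells give different zeros. For almost every line these zeros lie in $S_R$. Summing over the cells in $R$, the area formula and \eqref{johnpos} give
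\[ \sum_\Omega |\pi_i \Omega| \leq \int_{\R^{n-1}} \# \big( S_R \cap \pi_i^{-1}(y) \big) \, dy = \sigma_R(\omega_R e_i) \leq \sqrt n\, \lambda_R. \]
The Loomis--Whitney inequality for $\omega_R^{-1}\Omega$, followed by the arithmetic-geometric mean inequality, gives $|\Omega|^{(n-1)/n} \leq \frac1n \sum_i |\pi_i\Omega|$. By \eqref{smallcells},
\[ \rho^n = \sum_\Omega |\Omega| \lesssim N^{-1} g_R^{-1/n} \sum_\Omega |\Omega|^{(n-1)/n} \lesssim N^{-1} g_R^{-1/n} \lambda_R. \qedhere \]
\end{proof}

\subsection{Counting intersections}

\begin{proof}[Proof of Theorem \ref{ellipsoids}]
For a $k \times n$ matrix $L$ and points $z = (z_1,\ldots,z_d) \in S^d$, let $[L;z]$ be the $n \times n$ matrix formed by appending the rows $\nu(z_1)^T,\ldots,\nu(z_d)^T$ to $L$. Define
\[ \mathcal J_R(L) := \int_{(S_R)^d} \big| \det [L;z] \big| \dH(z_1) \cdots \dH(z_d). \]
We bound this quantity from below pointwise and from above on average.

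Let $M$ have $n$ columns and fewer than $n$ rows, and choose a unit vector $v \in \ker M$. By \eqref{height} and \eqref{johnpos},
\[ \int_{S_R} \vol \begin{pmatrix} M \\ \nu^T \omega_R \end{pmatrix} \dH \geq \vol(M)\, \sigma_R(\omega_R v) \geq \lambda_R \vol(M). \]
Now $|\det [L;z]| = \vol([L;z]\,\omega_R)$. Integrating out $z_d,\ldots,z_1$ in turn and using Lemma \ref{lwlemma}, we find that
\begin{equation}
\mathcal J_R(L) \geq \lambda_R^d \vol(L\omega_R) \gtrsim (N\rho^n)^d g_R^{d/n} \vol(L\omega_R). \label{lower}
\end{equation}

For the upper bound, consider the map
\[ \Phi : \R^n \times S^d \to \R^k \times (\R^n)^d, \qquad \Phi(x,z) := (\psi(x), z_1-x,\ldots,z_d-x). \]
Both sides have dimension $k+nd$. Split the $i$-th copy of $\R^n$ in the target into the tangent space of $S$ at $z_i$ and its normal line. The differential of $\Phi$ is then block triangular. One diagonal block is the identity on the tangent spaces, and the other is $[D_x\psi(x);z]$ up to the signs of its rows. Thus $J\Phi = |\det[D_x\psi(x);z]|$.

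A preimage of $(y,u_1,\ldots,u_d)$ at which $J\Phi \neq 0$ is determined by its component $x$, and $x$ solves
\[ \psi(x) = y, \qquad P(x+u_1) = \cdots = P(x+u_d) = 0 \]
with nonzero Jacobian determinant. By B\'ezout's theorem there are at most $m^k(2N)^d$ such preimages. The sets $\operatorname{int}(R) \times (S_R)^d$ are disjoint, and $\Phi$ maps them into $\R^k \times [-\rho,\rho]^{nd}$. The area formula therefore gives
\begin{equation}
\sum_{R \in \mathcal R} \int_R F(\psi(x))\, \mathcal J_R(D_x\psi(x)) \, dx \leq m^k (2N)^d (2\rho)^{nd} \int_{\R^k} F. \label{upper}
\end{equation}
Inserting \eqref{lower} and cancelling $(N\rho^n)^d$ yields \eqref{fiberbound}.
\end{proof}

\section{Sufficiency for polynomial mappings} \label{suffsec}

The first subsection estimates the integral in $t$, and the second combines that estimate with Theorem \ref{ellipsoids}. Throughout, put
\begin{equation}
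r := p_b'-1 = \frac{p_b'}{p_b} = d_1 \Big( \frac1k + \frac1d \Big). \label{rdef}
\end{equation}

\subsection{An area bound in the Grassmannian}

\begin{lemma} \label{testing}
Let $\phi$ be a polynomial of degree at most $m$. Fix $x \in \R^n$, and let $E \subset \R^{d_1}$ be a Borel set such that $(x,t)$ is $\kappa$-good for all $t \in E$. If $|\det \omega| = 1$, then
\[ \int_E \vol \big( D_x\phi(x,t)\, \omega \big)^{-r} dt \lesssim_{m,\kappa} 1. \]
\end{lemma}
\begin{proof}
Write $L(t) := D_x\phi(x,t)$ and $M(t) := L(t)\omega$. On the open set where $M$ has rank $k$, let
\[ \Pi := \Id - M^T(MM^T)^{-1}M \]
be the orthogonal projection onto $\ker M$. Let $G$ be the $d_1 \times d_1$ Gram matrix of its first derivatives, so that $u^TGu = |\partial_u \Pi|^2$. We claim that
\begin{equation}
\vol(M)^{-r} \lesssim_\kappa \sqrt{\det G} \quad \text{on } E. \label{pointwise}
\end{equation}

Fix $t \in E$. Let the columns of $Z$ and $W$ be orthonormal bases of $\ker L$ and $\ker M$, and set
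\[ A_2 := (MM^T)^{-1/2}, \qquad A_3 := Z^T\omega W. \]
Then $\det A_2 = 1/\vol(M)$, and $ZA_3 = \omega W$ because $\omega$ maps $\ker M$ onto $\ker L$. Two applications of \eqref{block} show that
\[ \kappa \leq \vol(L) = \left| \det \begin{pmatrix} L \\ Z^T \end{pmatrix} \right| = \left| \det \begin{pmatrix} M \\ Z^T\omega \end{pmatrix} \right| = \vol(M)\, |\det A_3|. \]
Differentiating the identity $M\Pi = 0$ and using $\Pi W = W$ gives
\[ A_2 \Theta(u) A_3 = A_2 (\partial_u M) W = -A_2 M (\partial_u \Pi) W. \]
The rows of $A_2M$ and the columns of $W$ are orthonormal, so $|A_2\Theta(u)A_3|^2 \leq u^TGu$. Taking $A_1 := (G+\epsilon \Id)^{-1/2}$ with $\epsilon>0$, we obtain
\[ |Q[A_1,A_2,A_3]|^2 \leq \operatorname{tr}(A_1GA_1) \leq d_1. \]
Semistability \eqref{semistable} now says that
\[ \sqrt{d_1} \geq \kappa^{1+1/d} \det(G+\epsilon \Id)^{-1/(2d_1)} \vol(M)^{-1/k-1/d}. \]
Letting $\epsilon \to 0$ proves \eqref{pointwise}.

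By the Cauchy--Binet formula, $\sqrt{\det G}$ is at most the sum of the absolute Jacobians of the maps formed by selecting $d_1$ entries of $\Pi$. Each of these maps takes values in $[-1,1]^{d_1}$, and its components are quotients of polynomials of degree at most $2km$ with denominator $\det(MM^T)$. Clearing the denominator and applying B\'ezout's theorem shows that each value has at most $(2km)^{d_1}$ preimages with nonzero Jacobian. By the area formula, $\int_E \sqrt{\det G}\, dt \lesssim_m 1$.
\end{proof}

\subsection{The endpoint estimate} \label{endsec}

The following statement is uniform in $\phi$, which will be needed in Section \ref{smoothsec}.

\begin{proposition} \label{endpoint}
Let $\phi$ be a polynomial of degree at most $m$, and let $K \subset \R^n \times \R^{d_1}$ be a Borel set of $\kappa$-good points. Then every Borel function $f \geq 0$ satisfies
\[ \left\| \int f(t,\phi(x,t)) \chi_K(x,t) \, dt \right\|_{L^{q_b}(dx)} \lesssim_{m,\kappa} \|f\|_{p_b}. \]
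\end{proposition}
\begin{proof}
Write $p = p_b$ and $q = q_b$. By duality, density and monotone convergence, it is enough to test against functions $h = \sum_{R \in \mathcal R} h_R\chi_R$ with $\mathcal R$ as in Theorem \ref{ellipsoids}, $h_R>0$ and $\|h\|_{q'} = 1$. Apply that theorem to $g := h^{q'}$. In the integrals below, $x$ ranges over the union of the cubes. For $x$ interior to $R$, let
\[ w(x,t) := g_R^{d/n} \vol \big( D_x\phi(x,t)\, \omega_R \big). \]
This weight is positive on $K$, so H\"older's inequality gives
\[ \iint_K h(x) f(t,\phi(x,t)) \leq \left( \iint f(t,\phi(x,t))^p \, w \right)^{1/p} \left( \iint_K h^{p'} w^{-r} \right)^{1/p'}. \]
For each $t$, use \eqref{fiberbound} with $\psi = \phi(\cdot,t)$ and $F = f(t,\cdot)^p$. Integration in $t$ shows that the first factor is $\lesssim_m \|f\|_p$. For the second factor, the relation $q = np/k$ gives
\[ \frac{p'}{q'} = p' - \frac{kr}{n} = 1 + \frac{dr}{n}, \]
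so that $h^{p'}g^{-dr/n} = g$. Integrating first in $t$ by Lemma \ref{testing}, we get
\[ \iint_K h^{p'}w^{-r} \lesssim_{m,\kappa} \int g = 1. \qedhere \]
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Take $\mathcal B$ and $\kappa$ from Corollary \ref{good}. Let $\eta_0(x,t)$ be a smooth function supported in $\mathcal B$ with $\eta_0(x_*,t_*) = 1$. Let $\zeta \in C_c^\infty(\R^k)$ equal $1$ on $\phi(\mathcal B)$, and put $\eta(x,(t,y)) := \eta_0(x,t)\zeta(y)$. Then
\begin{equation}
Tf(x) = \int f(t,\phi(x,t))\, \eta_0(x,t) \, dt. \label{localop}
\end{equation}
This operator is plainly bounded on $L^\infty$. It is bounded on $L^1$ because $D_x\phi$ has rank $k$ on $\mathcal B$: near each point, $\phi(\cdot,t)$ can replace $k$ of the coordinates of $x$, with a Jacobian bounded below uniformly in $t$. So far $\phi$ has only needed to be smooth. When it is a polynomial, Proposition \ref{endpoint} with $K = \mathcal B$ gives the bound from $L^{p_b}$ to $L^{q_b}$, and interpolation gives the rest of $\Delta$.
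\end{proof}

\section{Necessity of nondegeneracy} \label{necsec}

A hyperplane separating $o$ from the Newton diagram prescribes the side lengths of a Knapp example. If its normal is scaled to be small, the example differs so little from the usual parabolic one that the terms of $\phi$ of higher order can be ignored.

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
Translate so that $(x_*,t_*) = (0,0)$. By rotating $t$, rotating the values of $\phi$ and changing $Z$, we can replace $Q$ by any $Q[O_1,O_2,O_3]$ without affecting boundedness. We may thus assume that $o \notin \mathcal N(Q)$. There is then a vector $(a,b,c) \in \R^{d_1} \times \R^k \times \R^d$ such that the inner product $\ell$ with this vector satisfies
\[ \mu := \max_{\mathcal N(Q)} \ell < \ell(o). \]
Scale it so that its entries have absolute value at most $1/5$. These choices depend only on $Q$. Let $\bar a,\bar b,\bar c$ be the sums of the entries of $a,b,c$.

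Near $x = 0$, use the smooth coordinates
\[ w := Z^Tx \in \R^d, \qquad v := \phi(x,0)-\phi(0,0) \in \R^k, \]
for which $\partial x/\partial w = Z$ at the origin. The function $\phi(x,t)-\phi(0,t)-v$ vanishes when $t = 0$ and when $x = 0$. Its Taylor polynomial of second order thus has only mixed terms, and
\begin{equation}
\phi(x,t) = \phi(0,t) + v + \Theta(t)w + O\big( |t||v| + |t|^3+|w|^3+|v|^3 \big). \label{taylor}
\end{equation}
For small $\delta>0$, define the boxes
\[ \mathcal T := \{ |t^i| \leq \delta^{1-a_i} \}, \qquad \mathcal V := \{ |v^j| \leq \delta^{2+b_j} \}, \qquad \mathcal W := \{ |w^l| \leq \delta^{1-c_l} \} \]
and the sets
\begin{align*}
E &:= \{ x : w \in \mathcal W,\ v \in \mathcal V \}, \\
F &:= \{ (t,y) : t \in \mathcal T,\ y \in \phi(0,t) + \Theta(t)\mathcal W + 2\mathcal V \}.
\end{align*}
On $E \times \mathcal T$ the error in \eqref{taylor} is $O(\delta^{12/5})$, whereas $\mathcal V$ contains the ball of radius $\delta^{11/5}$. For small $\delta$, then, $\gamma_t(x) \in F$ whenever $x \in E$ and $t \in \mathcal T$. The sets $E$ and $F$ shrink to $x_*$ and $y_*$, where $\eta$ is continuous and nonzero. Hence
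\begin{equation}
|T\chi_F| \gtrsim |\mathcal T| \approx \delta^{d_1-\bar a} \ \text{ on } E, \qquad |E| \approx \delta^{d+2k+\bar b-\bar c}. \label{knapplower}
\end{equation}

It remains to measure $F$. Its slice over $t \in \mathcal T$ is a translate of $X[-1,1]^n$, where $X$ is the $k \times n$ matrix with columns $\delta^{1-c_l}\Theta(t)e_l$ and $2\delta^{2+b_j}e_j$. The slice has measure $\lesssim \vol(X)$, so it suffices to bound the maximal minors of $X$. Take the minor that uses the columns of the first kind with $l \in J$ and those of the second kind with $j \notin I$, where $I$ and $J$ have $s \geq 0$ elements each. Its absolute value is comparable to
\[ |\det \Theta(t)_{I,J}| \; \delta^{s - c \cdot \one_J} \, \delta^{2(k-s) + \bar b - b \cdot \one_I}, \]
an empty determinant being $1$. Each monomial $t^\alpha$ of this determinant is at most $\delta^{s-a\cdot\alpha}$ in size, and $\ell(\alpha,\one_I,\one_J) \leq \mu$. So every minor is $\lesssim \delta^{2k+\bar b-\mu}$, and
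\begin{equation}
|F| \lesssim \delta^{d_1-\bar a}\, \delta^{2k+\bar b-\mu}. \label{knappupper}
\end{equation}

By \eqref{knapplower} and \eqref{knappupper}, $\|T\chi_F\|_q/\|\chi_F\|_p \gtrsim \delta^{\mathcal E}$ with
\[ \mathcal E := \Big(1-\frac1p\Big)(d_1-\bar a) + \frac{d+2k+\bar b-\bar c}{q} - \frac{2k+\bar b-\mu}{p}. \]
At $(p,q) = (p_b,q_b)$, the formulas \eqref{exponents} and \eqref{opoint} give
\[ p_b\, \mathcal E = \frac{dk}{d_1n}(d_1-\bar a) + \frac kn (d+2k+\bar b-\bar c) - (2k+\bar b-\mu) = \mu-\ell(o) < 0. \]
Thus $\mathcal E<0$ on a neighborhood of $(1/p_b,1/q_b)$ determined by $Q$. Letting $\delta \to 0$ shows that $T$ is unbounded there.
\end{proof}

\section{Smooth mappings} \label{smoothsec}

Let $\phi$ be smooth and $Q$ nondegenerate. Keep $\mathcal B,\kappa,\epsilon_0$ from Corollary \ref{good}, and let $T$ be the operator \eqref{localop}, which was shown to be bounded on $L^1$ and $L^\infty$. After a decomposition in frequency, the pieces of $T$ decay geometrically on $L^2$ and grow arbitrarily slowly at the endpoint.

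\subsection{Estimates at a single frequency}

Let $\varphi_0$ be a Schwartz function on $\R^k$ whose Fourier transform equals $1$ for $|\xi| \leq 1$ and vanishes for $|\xi| \geq 2$. For $j \geq 1$, define $\varphi_j$ by
\[ \widehat{\varphi_j}(\xi) := \beta(2^{-j}\xi), \qquad \beta(\xi) := \widehat{\varphi_0}(\xi)-\widehat{\varphi_0}(2\xi). \]
Put $T_jf := T(f*\varphi_j)$, where convolutions and Fourier transforms of $f(t,y)$ act in $y \in \R^k$ only. The $T_j$ are uniformly bounded on $L^1$ and $L^\infty$.

\begin{lemma} \label{decay}
For all $j \geq 0$, one has $\|T_j\|_{2 \to 2} \lesssim 2^{-j/2}$.
\end{lemma}
\begin{proof}
We may assume $j \geq 1$. Fourier inversion and rescaling give
\[ T_jf(x) = 2^{jk} \iint e^{2\pi i 2^j \xi \cdot \phi(x,t)} \eta_0(x,t) \beta(\xi) \widehat f(t,2^j\xi) \, d\xi \, dt. \]
The mixed Hessian of $\xi \cdot \phi(x,t)$ with respect to $x$ and $(\xi,t)$ consists of the $k$ rows of $D_x\phi$ and the $d_1$ rows $\xi^T\partial_{t^i}D_x\phi$. If its rank at a point of $\mathcal B$ were only $k$, the latter rows would annihilate $\ker D_x\phi$, so the form $Q$ at that point would satisfy $Q(\cdot,\xi,\cdot) = 0$. With $A_2 := \Id+\tau\xi\xi^T$ we would then have $Q[\Id,A_2,\Id] = Q$ and $\det A_2 = 1+\tau|\xi|^2$. For $\xi \neq 0$ and large $\tau$, this contradicts \eqref{semistable}.

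The rank is therefore at least $k+1$ on the support of $\eta_0\beta$. By H\"ormander's estimate and Plancherel's theorem,
\[ \|T_jf\|_2 \lesssim 2^{jk}\, 2^{-j(k+1)/2}\, 2^{-jk/2} \|f\|_2 = 2^{-j/2}\|f\|_2. \qedhere \]
\end{proof}

\begin{lemma} \label{growth}
For all integers $m \geq 2$ and $j \geq 0$, one has $\|T_j\|_{p_b \to q_b} \lesssim_m 2^{j(n+d_1)/m}$.
\end{lemma}
\begin{proof}
Cover $\mathcal B$ by $O_m(2^{j(n+d_1)/m})$ balls of radius $c_m2^{-j/m}$ with centers in $\mathcal B$. Let $K$ be the intersection of one of them with $\mathcal B$, and let $\tilde\phi$ be the Taylor polynomial of $\phi$ of degree $m$ at its center. Choose $c_m>0$ small, independently of $j$ and of the ball, so that on $K$ one has $|\phi-\tilde\phi| \leq 2^{-j}$ and the first and second partial derivatives of $\phi-\tilde\phi$ are at most $\epsilon_0$ in size. By Corollary \ref{good}, every point of $K$ is $\kappa$-good for $\tilde\phi$.

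Let $\Gamma_j(y) := 2^{jk}(1+2^j|y|)^{-k-1}$. Then $\|\Gamma_j\|_1 \lesssim 1$, and $|\varphi_j(y+y')| \lesssim \Gamma_j(y)$ whenever $|y'| \leq 2^{-j}$. Consequently
\[ |f*\varphi_j|(t,\phi(x,t)) \lesssim (|f|*\Gamma_j)(t,\tilde\phi(x,t)) \quad \text{for } (x,t) \in K. \]
Proposition \ref{endpoint}, applied to $\tilde\phi$, bounds the contribution of $K$ to $\|T_jf\|_{q_b}$ by $O_m(\|f\|_{p_b})$. Summing over the balls completes the proof.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
The case $p = q$ follows from the $L^1$ and $L^\infty$ bounds. By Lemma \ref{growth} and interpolation, $T_j$ has norm $\lesssim_m 2^{j(n+d_1)/m}$ at every point of $\Delta$. An interior point $(1/p,1/q)$ of $\Delta$ is a convex combination of a point of $\Delta$ and the point $(1/2,1/2)$, in which the latter has some weight $\theta>0$. Interpolating with Lemma \ref{decay} gives
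\[ \|T_j\|_{p \to q} \lesssim_m 2^{-j\theta/2}\, 2^{j(n+d_1)/m}. \]
These norms are summable once $m>2(n+d_1)/\theta$. For $f \in C_c^\infty$ the series $\sum_j T_jf$ converges uniformly to $Tf$, so $\|Tf\|_q \leq C_{p,q} \|f\|_p$. Since $p<\infty$ and $T$ is bounded on $L^p$, the inequality extends to all $f \in L^p$ by density and Fatou's lemma.
\end{proof}

\end{document}
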